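\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[The Cartwright-Littlewood theorem for arbitrary continua]{On the Cartwright-Littlewood fixed point theorem for arbitrary plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the acyclicity hypothesis from the generalizations of the Cartwright-Littlewood theorem due to Boro\'nski and Kucharski. Let $h$ be an orientation preserving planar homeomorphism and let $C$ be any continuum containing a forward or a backward orbit. Then either $C$ contains a fixed point, or some of the bounded complementary domains of $C\cup h(C)$ have fixed point indices that add up to $1$. No other restriction on the nonzero indices holds. The proof rests on an extension theorem: if a homeomorphism $h$ of the sphere has no fixed point in a continuum $C$, then it can be changed off $C$ so as to have one fixed point in each complementary domain of $C\cup h(C)$ of nonzero index, and no others. For orientation reversing homeomorphisms we show that Boro\'nski's hypothesis forces a point of period $1$ or $2$ in $C$, while Kucharski's does not.
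\end{abstract}

\maketitle

\section{Introduction}
A {\itshape continuum} is a nonempty compact connected set, and a plane continuum is {\itshape acyclic} if its complement is connected. The following theorem, published in 1951, grew out of the work of M.L. Cartwright and J.E. Littlewood on forced oscillations.
\medskip

\noindent
{\bfseries Theorem A.} {\itshape (Cartwright and Littlewood \cite{CL}) Every acyclic continuum invariant under an orientation preserving homeomorphism of $\R^2$ contains a fixed point.}
\medskip

O.H. Hamilton \cite{Ha} and M. Brown \cite{Br77} deduced it from Brouwer's theory of fixed point free homeomorphisms, the former by changing the homeomorphism away from the continuum and the latter by passing to a covering space. H. Bell \cite{Be} proved it for orientation reversing homeomorphisms.

Later work dispensed with invariance. By a {\itshape half-orbit} of $h$ we mean a set of the form $\{h^i(c):i\geq 0\}$ or $\{h^{-i}(c):i\geq 0\}$. After G. Ostrovski \cite{Os} had treated locally connected continua, J.P. Boro\'nski proved Theorem B below by Brown's method. He asked whether Theorem C holds, and P. Kucharski confirmed this by Hamilton's method.
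\medskip

\noindent
{\bfseries Theorem B.} {\itshape (Boro\'nski \cite{Bor}) Let $h$ be an orientation preserving homeomorphism of $\R^2$. A continuum $C$ that contains a half-orbit contains a fixed point, provided that $h^{-1}(C)\cup C$ is acyclic.}
\medskip

\noindent
{\bfseries Theorem C.} {\itshape (Kucharski \cite{Ku}) Let $h$ be an orientation preserving homeomorphism of $\R^2$ and let $X$ be an acyclic continuum. Every component $C$ of $X\cap h(X)$ that contains a half-orbit contains a fixed point.}
\medskip

Our aim is to find out what remains true when nothing at all is assumed about the continuum. Let us call the bounded complementary domains of a compact plane set its {\itshape holes}. The hypothesis of Theorem B says that $C\cup h(C)$ has no holes. The covering space argument still works if there are holes but they contain no fixed points. We shall allow the holes to contain arbitrary sets of fixed points. If $C$ contains no fixed point, then every hole $H$ of $C\cup h(C)$ has a fixed point index $\ind(h,H)$, and all but finitely many of these integers vanish. Our main result is the following.

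\begin{theorem}\label{main1}
Let $h$ be an orientation preserving homeomorphism of $\R^2$ and let $C$ be any continuum that contains a half-orbit of $h$. Then either $C$ contains a fixed point of $h$, or there are distinct holes $H_1,\ldots,H_n$ of $C\cup h(C)$ such that
\[
\ind(h,H_1)+\cdots+\ind(h,H_n)=1.
\]
\end{theorem}

For instance, there is a fixed point in $C$ if no hole has positive index, or if all holes have even index. Theorem B is the case in which there are no holes. Theorem C follows as well, because its hypothesis forces all the indices to be zero (Claim \ref{zero}). The condition on the indices is optimal: every finite list of nonzero integers, some of which add up to $1$, occurs for a closed disk $C$ that contains a periodic orbit and no fixed point (Theorem \ref{sharp}). A precursor of Theorem \ref{main1} is due to Brown \cite{Br90}, who showed by an index computation that if $h$ interchanges the ends of an arc $A$, then $h$ has a fixed point in $A$ or in a hole of $A\cup h(A)$.

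Theorem \ref{main1} comes from the solution of an extension problem: how many fixed points are forced by the restriction $h|C$? The natural setting for this is the sphere, and either orientation is allowed. Given a homeomorphism $h$ of $\Sph$, by an {\itshape extension of $h|C$} we mean a homeomorphism of $\Sph$ that agrees with $h$ on $C$ and has the same degree as $h$.

\begin{theorem}\label{main2}
Let $h$ be a homeomorphism of $\Sph$ and let $C\subseteq\Sph$ be a continuum that contains no fixed point of $h$.
\begin{enumerate}
\item For every extension $g$ of $h|C$ and every complementary domain $H$ of $C\cup h(C)$ we have $\ind(g,H)=\ind(h,H)$.
\item Some extension of $h|C$ has exactly one fixed point in each complementary domain of $C\cup h(C)$ of nonzero index, and no other fixed points.
\item If $h$ reverses orientation, then all these indices belong to $\{-1,0,1\}$.
\end{enumerate}
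In particular, the least number of fixed points of an extension of $h|C$ is the number of complementary domains of $C\cup h(C)$ of nonzero index.
\end{theorem}

This is an analogue, for non-invariant continua, of the realization of Nielsen numbers by surface homeomorphisms \cite{JG}. Part (3), with $C$ a small circle, is M. Bonino's theorem \cite{Bon} on the index of an isolated fixed point. Theorem \ref{main2} also tells us exactly when the restriction to a continuum is that of a fixed point free homeomorphism.

\begin{corollary}\label{cor1}
Let $h$ be an orientation preserving homeomorphism of $\R^2$ and let $C\subseteq\R^2$ be a continuum. The following are equivalent:
\begin{enumerate}
\item some fixed point free orientation preserving homeomorphism of $\R^2$ agrees with $h$ on $C$;
\item $h$ has no fixed point in $C$ and every hole of $C\cup h(C)$ has index $0$.
\end{enumerate}
\end{corollary}

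The extension lemmas of \cite{Ha,Os,Ku} deal with, or reduce to, a closed disk $C$ for which $C\cap h(C)$ is connected, so that no holes are present. We also gain information in the setting of Theorem C itself.

\begin{corollary}\label{cor2}
Let $h$ be an orientation preserving homeomorphism of $\R^2$, let $X$ be an acyclic continuum, and let $C$ be a component of $X\cap h(X)$ containing a periodic orbit of least period $k>1$. If the fixed points in $C$ are isolated fixed points of $h$, then some of them have indices that add up to $1$. In particular, $C$ contains a fixed point of positive index.
\end{corollary}

Finally, suppose that $h$ reverses orientation. Boro\'nski \cite{Bor} showed that under the hypothesis of Theorem B there need not be a fixed point in $C$, but that a periodic orbit of least period $k>1$ in $C$ forces a point of least period $2$ in $C$. We observe that the covering space argument gives a statement for all half-orbits.

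\begin{theorem}\label{main3}
Let $h$ be an orientation reversing homeomorphism of $\R^2$ and let $C$ be a continuum that contains a half-orbit of $h$. Then $h^2$ has a fixed point in $C$ or in a hole of $C\cup h(C)$. In particular, if $h^{-1}(C)\cup C$ is acyclic, then $C$ contains a point of period $1$ or $2$.
\end{theorem}

One might expect the same conclusion for a component $C$ of $X\cap h(X)$, as in Theorem C. This turns out to be false. In Theorem \ref{reversing} we construct, for any $N$, such a component that contains orbits of all least periods $3,\ldots,N$ and no point of period $1$ or $2$.

\section{Preliminaries}
We identify $\R^2$ with $\mathbb{C}$ and $\Sph$ with $\R^2\cup\{\infty\}$, and extend planar homeomorphisms to $\Sph$ by fixing $\infty$. Disks are topological disks unless they are called round. A {\itshape crosscut} of a closed disk is an arc in the disk that meets the boundary exactly in its two ends. Every complementary domain of a continuum in $\Sph$ is an open disk, and every acyclic continuum is the intersection of a decreasing sequence of closed disks.

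We use the Schoenflies and annulus theorems freely, as well as Alexander's trick: two homeomorphisms between closed disks that agree on the boundary are isotopic relative to the boundary. We also use the smoothing theorem \cite{Mu}: given a homeomorphism $f:N\to N'$ between open subsets of $\Sph$ and a continuous function $\delta:N\to(0,\infty)$, there is a diffeomorphism $f'$ of $N$ onto $N'$ with $d(f(x),f'(x))<\delta(x)$ for all $x\in N$.

Let $\Fix(f)$ be the fixed point set of a map $f:\Sph\to\Sph$. The {\itshape index} $\ind(f,W)\in\Z$ is defined for every open set $W$ such that $\Fix(f)\cap W$ is compact; see \cite[Chapter VII]{Do}. It depends only on the germ of $f$ along $\Fix(f)\cap W$, it vanishes if this set is empty, it is additive, and it is invariant under conjugacy. It does not change during a homotopy without fixed points on $\partial W$. The Lefschetz formula reads $\ind(f,\Sph)=1+\deg f$. If $f$ is a planar homeomorphism and $W\subseteq\R^2$ is bounded, with no fixed point on $\partial W$, then $\ind(f,W)$ is the Brouwer degree of $z-f(z)$ on $W$ over $0$. In that case it depends only on the homotopy class of $z-f(z)$ as a map $\partial W\to\mathbb{C}\setminus\{0\}$.

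A fixed point of a homeomorphism $h$ lies in $h(C)$ if and only if it lies in $C$. Hence, if $C$ is compact and contains no fixed point, then the complementary domains of $C\cup h(C)$ in $\Sph$ cover $\Fix(h)$. Only finitely many of them meet $\Fix(h)$, and each has a well defined index.

We shall need two classical results.
\medskip

\noindent
{\bfseries Theorem D.} {\itshape (Brouwer; see Franks \cite[Proposition 1.3]{Fr}) Let $f$ be an orientation preserving homeomorphism of $\R^2$. Suppose that an open disk $B$ satisfies $f(B)\cap B=\emptyset$ and $f^n(B)\cap B\neq\emptyset$ for some $n>1$. Then there is a Jordan curve without fixed points whose inner domain has index $1$.}
\medskip

In particular, if such an $f$ has a bounded half-orbit, then it has a fixed point: either a limit point of the half-orbit is fixed, or Theorem D applies to a small disk around it.
\medskip

\noindent
{\bfseries Theorem E.} {\itshape (Brown and Kister \cite{BK}) An orientation preserving homeomorphism $f$ of $\Sph$ maps each component of $\Sph\setminus\Fix(f)$ onto itself.}

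\section{Proofs of the main results}
The plan of changing $h$ off the continuum and then appealing to Brouwer's theory is Hamilton's \cite{Ha}. We first carry it out assuming Theorem \ref{main2}.

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $C$ contains no fixed point, and let $g$ be the extension given by Theorem \ref{main2}(2). The fixed points of $g$ correspond bijectively to the complementary domains of $C\cup h(C)$ in $\Sph$ of nonzero index, and by Theorem \ref{main2}(1) this correspondence preserves indices. The indices add up to $2$, so $g$ has a fixed point $p$.

The half-orbit in $C$ is also a half-orbit of $g$. Let $x\in C$ be the limit of one of its subsequences. As $g(x)\neq x$, a small open disk $B$ around $x$ satisfies $g(B)\cap B=\emptyset$, and $g^n(B)\cap B\neq\emptyset$ for some $n>1$. By Theorem D, applied in the plane $\Sph\setminus\{p\}$, some set of fixed points of $g$ has total index $1$. The remaining fixed points then have total index $2-1=1$ too. We obtain two disjoint families of complementary domains, each of total index $1$. One of them omits the domain containing $\infty$, and so consists of holes.
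\end{proof}

We turn to Theorem \ref{main2}. Part (1) relies on the following fact, which is close to an argument of Eilenberg \cite{Ei}.

\begin{claim}\label{constant}
Let $Z$ be a continuum. A locally constant function $L$ on $\{(x,y)\in Z^2:x\neq y\}$ that satisfies $L(x,y)=L(y,x)$ is constant.
\end{claim}
\begin{proof}
Otherwise, by symmetry, there are distinct points $x,y,z$ with $L(x,y)\neq L(x,z)$. The set $A=\{w\neq x:L(x,w)=L(x,y)\}$ is open and closed in $Z\setminus\{x\}$. Since $Z$ is connected, so is $A\cup\{x\}$. This set contains $x$ and $y$ but not $z$, and therefore $L(z,x)=L(z,y)$. Exchanging the roles of $y$ and $z$ gives $L(y,x)=L(y,z)$. Hence $L(x,y)=L(x,z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Put $Y=C\cup h(C)$. No extension of $h|C$ has a fixed point in $Y$. If neither $g$ nor $h$ has a fixed point there is nothing to prove, so by symmetry assume $h(p)=p$. The homeomorphism $g\circ h^{-1}$ preserves orientation and fixes $h(C)$ pointwise. By Theorem E, the points $p$ and $g(p)$ lie in the same component of $\Sph\setminus h(C)$. Following $g$ by an isotopy supported in this component does not change the indices, so we may assume $g(p)=p$. Choose coordinates in which $p=\infty$, and put $\kappa=g\circ h^{-1}$.

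The space $\{(x,y)\in\mathbb{C}^2:x\neq y\}$ is connected, and its fundamental group is generated by a loop in which $x$ goes once around a stationary point $y$. Since $\kappa$ preserves orientation, the quotient below has winding number $0$ along this loop. So there is a continuous function $L$ with
\[
\frac{\kappa(x)-\kappa(y)}{x-y}=e^{L(x,y)}.
\]
The difference $L(x,y)-L(y,x)$ takes values in $2\pi i\Z$, so it is constant, and being antisymmetric it vanishes. On pairs of distinct points of $h(C)$ the function $L$ takes values in $2\pi i\Z$. By Claim \ref{constant} we can choose $L$ to vanish on all such pairs.

Define $u:Y\to\mathbb{C}$ by $u(x)=0$ on $C$ and $u(x)=L(h(x),x)$ on $h(C)$. For $x\in C\cap h(C)$ both $x$ and $h(x)$ lie in $h(C)$, so the two formulas agree, and $u$ is continuous. Moreover
\[
x-g(x)=e^{u(x)}\bigl(x-h(x)\bigr)\qquad\text{for all }x\in Y.
\]
On $C$ this is clear, and on $h(C)$ it holds because $x=\kappa(x)$ and $g(x)=\kappa(h(x))$. Thus $x-g(x)$ and $x-h(x)$ are homotopic as maps $Y\to\mathbb{C}\setminus\{0\}$, and $g$ and $h$ have the same index in every hole of $Y$. By the Lefschetz formula they also have the same index in the one remaining domain.
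\end{proof}

Our construction will produce fixed points of a special kind. Call a homeomorphism $f$ of $\R^2$ {\itshape conical} if $f(tz)=tf(z)$ for all $t\geq0$ and $z\in\R^2$, and $\Fix(f)=\{0\}$. Its {\itshape index} is the index of this fixed point. The removal of fixed points of index zero is a classical topic (see \cite{Sc,Sl}). We give a direct proof for conical maps, valid for both orientations.

\begin{lemma}\label{removal}
Let $f$ be a conical homeomorphism. If $f$ has index $0$, then for every neighborhood $N$ of $0$ there is a fixed point free homeomorphism of $\R^2$ equal to $f$ outside $N$. If $f$ reverses orientation, then its index is $-1$, $0$ or $1$.
\end{lemma}
\begin{proof}
Write
\[
f(e^{s+i\theta})=e^{s+\lambda(\theta)+i\varphi(\theta)},
\]
where $\lambda:\R\to\R$ is continuous and $2\pi$-periodic and $\varphi:\R\to\R$ is a lift of a circle homeomorphism. A pair $(\lambda,\varphi)$ of this form defines a conical map exactly when no $\theta$ satisfies both $\lambda(\theta)=0$ and $\varphi(\theta)\equiv\theta\pmod{2\pi}$. We call such pairs {\itshape admissible}. By a {\itshape path} we mean a continuous family $(\lambda_t,\varphi_t)_{t\in[0,1]}$ of admissible pairs in which $\lambda_t(\theta)$ is Lipschitz in $t$, uniformly in $\theta$. The index is constant along paths.

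Let $J(z)=z$ if $f$ preserves orientation and $J(z)=\bar z$ otherwise, and put $f_0(z)=J(z)+|z|/2$. As the sum of an isometry and a contraction, $f_0$ is a homeomorphism. It increases the real part of every $z\neq 0$, so it is conical of index $0$. We first show that if $f$ has index $0$ then, after a conjugacy, there is a path from $f_0$ to $f$.

CASE I. Suppose that $f$ preserves orientation and has index $0$. Then $\varphi(\theta)\equiv\theta$ for some $\theta$, for otherwise $z-tf(z)\neq0$ for $|z|=1$ and $0\leq t\leq1$, and the index would be $1$. Choose the lift $\varphi$ so that it has a fixed point. Then
\[
w(\theta)=\lambda(\theta)+i(\varphi(\theta)-\theta)
\]
is a loop in $\Sigma\setminus\{0\}$, where $\Sigma=\{\zeta:|\operatorname{Im}\zeta|<2\pi\}$. Conversely, every loop $w$ in $\Sigma\setminus\{0\}$ for which $\theta+\operatorname{Im}w(\theta)$ is strictly increasing gives an admissible pair. For $z=e^{i\theta}$ we have $f(z)-z=z(e^{w(\theta)}-1)$, and the function $(e^\zeta-1)/\zeta$ has no zero in $\Sigma$. Hence $w$ has winding number $-1$ around $0$. The same applies to the smooth loop $w_0$ that corresponds to $f_0$.

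Let $w_1$ be the convolution of $w$ with a narrow smooth even probability density. The function $\theta+\operatorname{Im}w_1(\theta)$ is still strictly increasing, and $w_1$ is uniformly close to $w$, so the straight segment from $w_1$ to $w$ is a path. Choose a smooth homotopy $(w_t)$ from $w_0$ to $w_1$ in $\mathbb{C}\setminus\{0\}$. Take $\varepsilon\in(0,1)$ so small that $|\varepsilon w_t|<1$ and $|\varepsilon\,\partial_\theta w_t|<1$ everywhere. Then $(\varepsilon w_t)$ is a path, and so are the segments from $w_0$ to $\varepsilon w_0$ and from $\varepsilon w_1$ to $w_1$. Together these paths join $f_0$ to $f$.

CASE II. Suppose that $f$ reverses orientation. The circle homeomorphism given by $\varphi$ has exactly two fixed points. Conjugating by a homeomorphism that changes only the angular coordinate, we may assume that $\varphi(0)=0$, $\varphi(\pi)=-\pi$ and $\lambda(0)\geq\lambda(\pi)$. A pair with $\varphi$ decreasing, $\varphi(0)=0$ and $\varphi(\pi)=-\pi$ is admissible if and only if $\lambda(0)\lambda(\pi)\neq0$. So two such pairs with the same signs of $\lambda(0)$ and $\lambda(\pi)$ are joined by a straight path. If both signs are positive, then $f$ is joined to $2\bar z$, which has index $-1$. If both are negative, then $f$ is joined to $\bar z/2$, which has index $1$. If $\lambda(0)>0>\lambda(\pi)$, then $f$ is joined to $f_0$. This also proves the last assertion of the lemma.

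Now let $(\lambda_t,\varphi_t)$ be a path from $f_0$ to $f$. Choose a smooth function $\tau:\R\to[0,1]$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with derivative so small that $s\mapsto s+\lambda_{\tau(s)}(\theta)$ is strictly increasing for every $\theta$. In the coordinates $(s,\theta)$ on $\R^2\setminus\{0\}$, let $F$ be the homeomorphism
\[
(s,\theta)\mapsto(s+\lambda_{\tau(s)}(\theta),\theta)\quad\text{followed by}\quad(s,\theta)\mapsto(s,\varphi_{\tau(s)}(\theta)).
\]
A fixed point of $F$ would satisfy $\lambda_{\tau(s)}(\theta)=0$ and $\varphi_{\tau(s)}(\theta)\equiv\theta$, so there is none. We have $F=f$ near $\infty$, and $F=f_0$ on $\{0<|z|\leq r\}$ for some $r>0$. On $\{|z|\leq r\}$ replace $F$ with $J(z)+r/2$. This map has the same boundary values and the same image as $f_0$ on this disk, and has no fixed point. The result is a fixed point free homeomorphism equal to $f$ outside a compact set. Conjugating it by a homothety, which commutes with $f$, we move this compact set into $N$.
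\end{proof}

The next lemma is the heart of the proof. Radial extensions were already used in \cite{Ha,Os,Ku}. The observation that lets us treat a disconnected intersection of two disks is that all its components, and all their images, can be made convex at the same time.

\begin{lemma}\label{disks}
Let $h$ be a homeomorphism of $\Sph$, let $U$ be a closed disk and let $V=h(U)$. Suppose that $\partial U$ and $\partial V$ are transverse smooth curves and that $h$ has no fixed point on $\partial U$. Then there is a homeomorphism of $\Sph$, equal to $h$ outside $\Int U$, which has exactly one fixed point in each component $W$ of $U\cap V$ with $\ind(h,\Int W)\neq0$, and no other fixed point in $U$. If $h$ reverses orientation, then all these indices belong to $\{-1,0,1\}$.
\end{lemma}
\begin{proof}
Call a homeomorphism of $\Sph$ that equals $h$ outside $\Int U$ a {\itshape modification}. A modification maps $U$ onto $V$ and $\partial U$ onto $\partial V$. It therefore has no fixed point on $\partial U\cup\partial V$, and its fixed points in $U$ lie in $U\cap V$. By Alexander's trick it is isotopic to $h$ through modifications, so it has the same index as $h$ in the interior of each component of $U\cap V$.

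CASE I. Suppose that $\partial U\cap\partial V\neq\emptyset$. The set $\partial U\cap V$ consists of finitely many disjoint crosscuts of $V$. They cut $V$ into closed disks, and since $U$ lies on only one side of each crosscut, every component $W$ of $U\cap V$ is one of these disks. By the Schoenflies theorem we can identify $V$ with a round disk in such a way that these crosscuts become straight chords. In these coordinates every $W$ is convex.

Symmetrically, every $W$ is one of the disks into which $U$ is cut by the disjoint crosscuts that form $\partial V\cap U$. The images of these crosscuts under $h$ are disjoint crosscuts of $V$. Let $\sigma$ be a homeomorphism of $\Sph$, equal to the identity outside $\Int V$, that takes each of these images to the chord with the same ends. Then $f=\sigma\circ h$ is a modification, and for every $W$ both $W$ and $f(W)$ are convex disks in $V$.

We now change $f$ in the interior of each $W$ separately, keeping the image $f(W)$. If $\Int W\cap\Int f(W)=\emptyset$, then $f$ has no fixed point in $W$ and we leave it alone. Otherwise choose $o\in\Int W\cap\Int f(W)$ and replace $f|W$ with
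\begin{equation}\label{cone}
o+t(x-o)\longmapsto o+t(f(x)-o),\qquad x\in\partial W,\quad 0\leq t\leq1.
\end{equation}
By convexity this is a homeomorphism of $W$ onto $f(W)$ that agrees with $f$ on $\partial W$. Its displacement is $t(f(x)-x)$, so $o$ is its only fixed point. With $o$ as the origin, it is the restriction of a conical map, whose index must be $\ind(h,\Int W)$. If this index is $0$, we remove the fixed point by applying Lemma \ref{removal} inside $\Int W$. The same lemma bounds the index when $h$ reverses orientation.

CASE II. Suppose that $\partial U\cap\partial V=\emptyset$. If $U\cap V=\emptyset$, there is nothing to prove. If one of $U,V$ lies in the interior of the other, identify the larger with a round disk so that the smaller is a concentric round disk. Extend $h|\partial U$ radially from the center, as in \eqref{cone}, and conclude as before.

The remaining possibility is that the closed disks $D=\Sph\setminus\Int U$ and $h(D)$ are disjoint, so that $U\cap V$ is an annulus. Let $S(z)=z+1$ if $h$ preserves orientation and $S(z)=-1/\bar z$ otherwise. The disk $B=\{|z|\leq1/3\}$ is disjoint from $S(B)$. Take an orientation preserving homeomorphism $\psi:D\to B$, and define $\psi$ on $h(D)$ to be $S\circ\psi\circ h^{-1}$. Both pieces preserve orientation, so $\psi$ extends over the annulus to a homeomorphism of $\Sph$. Then $\psi^{-1}\circ S\circ\psi$ is a modification. It has a single fixed point, of index $2$, if $h$ preserves orientation, and no fixed point otherwise.
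\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2) and (3)]
Let $H_1,\ldots,H_m$ be the complementary domains of $C\cup h(C)$ that meet $\Fix(h)$. For each $i$ choose a continuum $K_i$ with $\Fix(h)\cap H_i\subseteq K_i\subseteq H_i$. The set $K_i'=K_i\cup h^{-1}(K_i)$ is connected, because $K_i$ contains a fixed point, and it is disjoint from $C$. Let $\Omega_1,\ldots,\Omega_r$ be the complementary domains of $C$ that contain one of the sets $K_i'$. In each $\Omega_j$ choose a smooth closed disk $U_j$ whose interior contains all the sets $K_i'$ lying in $\Omega_j$.

We first arrange transversality. Let $N_j$ be an open neighborhood of $\partial U_j$ whose closure lies in $\Omega_j\setminus\bigcup_iK_i'$. Replace $h|N_j$ with a diffeomorphism onto $h(N_j)$, with error at $x$ smaller than both $d(x,h(x))$ and $d(x,\partial N_j)$. Then follow it by a small diffeomorphism, compactly supported in $h(N_j)$, that makes the image of $\partial U_j$ transverse to $\partial U_j$. The resulting homeomorphism of $\Sph$ has no new fixed points, and it agrees with $h$ near $C\cup\bigcup_iK_i'$. We may therefore assume that it is $h$. Put $V_j=h(U_j)$, and note that $K_i\subseteq U_j\cap V_j$ whenever $K_i\subseteq\Omega_j$.

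A component $W$ of $U_j\cap V_j$ misses $C\cup h(C)$, so it lies in a single complementary domain. If $W$ contains a fixed point of $h$, then this domain is some $H_i$, and $W$ meets $K_i$. Hence $K_i\subseteq W\subseteq H_i$ and $\ind(h,\Int W)=\ind(h,H_i)$. Every $H_i$ arises in this way from exactly one $W$, and all other components have index $0$. Now apply Lemma \ref{disks} in each of the pairwise disjoint disks $U_j$. These disks miss $C$ and cover $\Fix(h)$, so the resulting homeomorphism satisfies (2). The last assertion of Lemma \ref{disks} gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Theorem \ref{main2}(1) shows that (1) implies (2). Assume (2). The complementary domain $H_\infty$ of $C\cup h(C)$ containing $\infty$ then has index $2$. By Theorem \ref{main2}(2) some extension $g$ has just one fixed point $p$, and $p\in H_\infty$. Let $\psi$ be a homeomorphism supported in $H_\infty$ with $\psi(p)=\infty$. Since $\psi$ is the identity on $C\cup h(C)$, the homeomorphism $\psi\circ g\circ\psi^{-1}$ agrees with $h$ on $C$. Its only fixed point is $\infty$.
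\end{proof}

The next claim shows that Theorem C is a special case of Theorem \ref{main1}.

\begin{claim}\label{zero}
Let $h$ be a homeomorphism of $\R^2$, let $X$ be an acyclic continuum and let $C$ be a component of $X\cap h(X)$. If $H$ is a hole of $C\cup h(C)$ and $F=\Fix(h)\cap H$ is compact, then $\ind(h,H)=0$.
\end{claim}
\begin{proof}
A hole of $C$ would lie in both $X$ and $h(X)$, and its union with $C$ would be connected. Hence $C$ is acyclic. Put
\[
P=X\times h(X),\qquad E=(C\times h(X))\cup(X\times C).
\]
A product of two acyclic continua is a decreasing intersection of $4$-cells, so it has the integral \v{C}ech cohomology of a point. This applies to $P$, to the two sets that form $E$, and to their intersection $C\times C$. The Mayer-Vietoris sequence and the sequence of the pair give $\check H^2(P,E)=0$.

The set $G=h^{-1}(H)$ is a hole of $h^{-1}(C)\cup C\subseteq X$. Hence $\overline G\subseteq X$, and $\Phi(x)=(x,h(x))$ defines a map of pairs $(\overline G,\partial G)\to(P,E)$. Also, $F=\Fix(h)\cap G$ is a compact subset of $X\cap h(X)$ disjoint from the component $C$. We can therefore split $X\cap h(X)$ into disjoint compact sets $Z_0\supseteq C$ and $Z_1\supseteq F$. Let $\Delta_i=\{(z,z):z\in Z_i\}$. Choose a continuous $\beta:P\to[0,1]$ equal to $1$ near $\Delta_1$ and to $0$ near $E\cup\Delta_0$. Set $\Psi(x,y)=(x-y)/\beta(x,y)$ where $\beta>0$, and $\Psi=\infty$ elsewhere. This is a continuous map $(P,E)\to(\Sph,\infty)$.

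We have $(\Psi\circ\Phi)^{-1}(0)=F$, and $\Psi(\Phi(x))=x-h(x)$ near $F$. Thus the homomorphism induced by $\Psi\circ\Phi$ from $\check H^2(\Sph,\infty)\cong\Z$ to $\check H^2(\overline G,\partial G)\cong\Z$ is multiplication by $\ind(h,H)$. It factors through $\check H^2(P,E)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Regard $h$ as a homeomorphism of $\Sph$. By assumption $Q=\Fix(h)\cap C$ is finite and $\Fix(h)\setminus Q$ is compact. So only finitely many complementary domains $H_0,\ldots,H_m$ of $C\cup h(C)$ meet $\Fix(h)$, each in a compact set. Let $\infty\in H_0$, and choose continua $K_i$ with $\Fix(h)\cap H_i\subseteq K_i\subseteq H_i$. Around the points $q\in Q$ take disjoint closed round disks $B_q$, so small that $B_q\cup h(B_q)$ misses the periodic orbit and every $K_i$. Then
\[
C'=\Bigl(C\cup\bigcup_{q\in Q}B_q\Bigr)\setminus\bigcup_{q\in Q}\Int B_q
\]
is a continuum, since $C\cup\bigcup_qB_q$ and each $\partial B_q$ are connected. It contains the periodic orbit and no fixed point. By Theorem \ref{main1}, some holes of $C'\cup h(C')$ have total index $1$. Each $K_i$ misses $C'\cup h(C')$, so it is either contained in the union of these holes or disjoint from it, and $K_0$ is disjoint from it. By Claim \ref{zero}, the fixed points in $K_i$ contribute $0$ for every $i\geq1$. Hence the points of $Q$ in these holes have total index $1$.
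\end{proof}

The last proof of this section is the argument of \cite{Br77,Bor}, with $\Fix(h^2)$ in place of $\Fix(h)$.

\begin{proof}[Proof of Theorem \ref{main3}]
The set $\Fix(h^2)$ is closed and $h$-invariant. Suppose that it misses $C$ and all holes of $C\cup h(C)$. Then it misses the acyclic continuum obtained from $C\cup h(C)$ by filling in the holes. So there is a closed disk $D\supseteq C\cup h(C)$ lying in a component $\Omega$ of $\R^2\setminus\Fix(h^2)$, and $h(\Omega)=\Omega$. Let $\tilde\Omega\cong\R^2$ be the universal cover of $\Omega$, and let $s:D\to\tilde\Omega$ be a continuous section. Choose a lift $\tilde h$ of $h|\Omega$ such that $\tilde h\circ s=s\circ h$ at one point of $C$. As $C$ is connected, this equality holds on all of $C$. Therefore $\tilde h$ has a half-orbit in the compact set $s(C)$. The homeomorphism $\tilde h^2$ preserves orientation, so it has a fixed point. This point projects to a fixed point of $h^2$ in $\Omega$, which is impossible.
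\end{proof}

\section{Examples}
We begin by showing that Theorem \ref{main1} says everything that can be said about the nonzero indices of the holes, even when $C$ is a disk.

\begin{theorem}\label{sharp}
Let $k\geq2$, and let $d_1,\ldots,d_m$ be nonzero integers with $d_1+\cdots+d_n=1$ for some $n\leq m$. There are an orientation preserving homeomorphism $h$ of $\R^2$ and a closed disk $C$ such that
\begin{enumerate}
\item $C$ contains an orbit of least period $k$ and no fixed point,
\item $C\cup h(C)$ has exactly $m$ holes of nonzero index, and their indices are $d_1,\ldots,d_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose distinct points $p_1,\ldots,p_n$ in $\{|z|<1\}$ and $p_{n+1},\ldots,p_m$ in $\{|z|>2\}$. Since the winding numbers match, there is a smooth vector field $v$ that equals $iz$ on $A=\{1\leq|z|\leq2\}$, equals $(z/|z|)^{d_1+\cdots+d_m}$ for large $|z|$, and vanishes only at the points $p_i$, with indices $d_i$. This field is Lipschitz, so for small $\varepsilon>0$ its time-$\varepsilon$ map $f$ satisfies $|f(z)-z-\varepsilon v(z)|\leq\frac{\varepsilon}{2}|v(z)|$ everywhere. Hence the fixed points of $f$ in $\R^2$ are the $p_i$, with indices $d_i$. Let $h=f$ outside $A$, and let $h(z)=ze^{ia(|z|)}$ on $A$, where $a:[1,2]\to(0,2\pi)$ is continuous, $a(1)=a(2)=\varepsilon$ and $a(3/2)=2\pi/k$. Then $h$ has the same fixed points as $f$, and it has an orbit $\mathcal O$ of least period $k$.

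Join the points $p_i$ to $\infty$ by arcs that miss $\mathcal O$ and meet only at $\infty$, and let $T$ be their union. We may assume that each arc has a point outside $h(T)$. Indeed, choose small disjoint disks $B_i$ around interior points of the arcs, with $h(B_j)\cap B_i=\emptyset$ for all $i,j$. Changing the arcs inside these disks does not affect the nowhere dense sets $h(T)\cap B_i$, so the $i$-th arc can be led through a point of $B_i\setminus h(T)$.

Now $p_1,\ldots,p_m,\infty$ lie in different components of $T\cap h(T)$. Write the tree $T$ as the intersection of a decreasing sequence of closed disks $U_l$ containing $T$ in their interiors. For large $l$ the disk $U_l$ misses $\mathcal O$, and the points $p_1,\ldots,p_m,\infty$ lie in different components of $U_l\cap h(U_l)$. Put $C=\Sph\setminus\Int U_l$. Then the points $p_i$ lie in different holes of $C\cup h(C)$, and the other holes contain no fixed points.
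\end{proof}

Next we show that Theorem C has no counterpart for orientation reversing homeomorphisms. The idea of cutting a $2$-periodic point out of a disk along a thin strip appears in an orientation preserving example of Ostrovski \cite[Section 4]{Os}.

\begin{theorem}\label{reversing}
There is an orientation reversing homeomorphism $h$ of $\R^2$ such that for every $N\geq3$ some closed disk $X$ has the following properties:
\begin{enumerate}
\item one component of $X\cap h(X)$ contains orbits of all least periods $3,\ldots,N$,
\item $X\cap h(X)$ contains no point of period $1$ or $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The quotient of the torus $\R^2/\Z^2$ by $z\mapsto-z$ is a sphere. Let $\pi:\R^2\to\Sph$ be the projection, and take $\pi(0)$ as the point $\infty$. The linear map $M(x,y)=(x+y,x)$ has determinant $-1$, and induces an orientation reversing homeomorphism $h$ of $\Sph$ that fixes $\infty$.

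The traces $\ell_k$ of $M^k$ are the Lucas numbers $1,3,4,7,\ldots$. The fixed points of $h^k$ come from the kernels of $M^k-I$ and $M^k+I$ on the torus. The two kernels contain the same points with $z=-z$, and have no other points in common. Hence the number of fixed points of $h^k$ in $\Sph$ is
\[
\tfrac12\bigl(|\det(M^k-I)|+|\det(M^k+I)|\bigr)=\ell_k.
\]
So $\infty$ is the only fixed point of $h$, and there is exactly one orbit of least period $2$. It is $\{\pi(u),\pi(Mu)\}$, where $u=(-\frac25,\frac15)$ and $Mu=(-\frac15,-\frac25)$, because $M^2u\equiv-u\pmod{\Z^2}$. For $k\geq3$ the proper divisors of $k$ are at most $k-2$, and $\ell_1+\cdots+\ell_{k-2}=\ell_k-3$. So there is an orbit of least period $k$. Let $P$ be the union of one such orbit for each $k=3,\ldots,N$.

Let $\gamma$ be a broken line from $0$ to $u$ with one intermediate vertex, chosen close to $u/2$ and so that $\gamma$ misses the discrete set $\pi^{-1}(P)$. The arcs $\gamma$ and $M\gamma$ lie in narrow sectors around the perpendicular vectors $u$ and $Mu$. They also lie in the square $(-\frac12,\frac12)^2$, where $\pi$ identifies only opposite points. Thus $\rho=\pi(\gamma)$ and $h(\rho)$ are arcs that meet only at $\infty$. Their union is an arc that contains $\Fix(h^2)$ and misses $P$.

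An arc does not separate the sphere, so there is a continuum $K\supseteq P$ disjoint from $\rho\cup h(\rho)$. Choose a closed disk $X$ in the open disk $\Sph\setminus\rho\subseteq\R^2$ that contains $K\cup h^{-1}(K)$. Then $X\cap h(X)$ contains $K$ and misses $\rho\cup h(\rho)$.
\end{proof}

Our last example shows that one fixed point per complementary domain, as in Theorem \ref{main2}, cannot be achieved once $C$ itself contains fixed points.

\begin{example}
There are an orientation preserving homeomorphism $h$ of $\R^2$ and a continuum $C$, with $C\cup h(C)$ acyclic, such that every planar homeomorphism $g$ that agrees with $h$ on $C$ has infinitely many fixed points outside $C\cup h(C)$.
\end{example}
\begin{proof}
Choose $t_n\in(\frac1{n+1},\frac1n)$ for $n\geq1$, and an increasing homeomorphism $\varphi$ of $\R$ that fixes $0$ and every $\frac1n$ and satisfies $(-1)^n(\varphi(t_n)-t_n)>0$. Put $h(x,y)=(x^3,\varphi(y))$ and
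\[
C=\bigl(\{1\}\times[0,1]\bigr)\cup\bigl([-1,1]\times\{0,t_1,t_2,\ldots\}\bigr).
\]
The set $C\cup h(C)$ is a comb, so it is acyclic. Consider the rectangle $R_n=[-\frac12,\frac12]\times[t_{n+1},t_n]$. The second coordinate of $g(z)-z$ has opposite signs on its horizontal sides. Since $g(\pm\frac12,0)=(\pm\frac18,0)$, for large $n$ the first coordinate has opposite signs on its vertical sides. Hence $g$ has a fixed point in $\Int R_n$. This point is not in $C$, and therefore not in $g(C)=h(C)$.
\end{proof}

The connectedness of $C$ enters the proof of Theorem \ref{main2}(2) through the fact that its complementary domains are disks. We do not know what happens without it.
\medskip

\noindent
{\bfseries Question.} {\itshape Let $h$ be a homeomorphism of $\Sph$ with no fixed point in a compact set $C$. Call two fixed points equivalent if they are joined by a path $\gamma$ in $\Sph\setminus(C\cup h(C))$ that is homotopic to $h\circ\gamma$, with fixed ends, in $\Sph\setminus h(C)$. Is $h$ isotopic relative to $C$ to a homeomorphism with just one fixed point for each class of nonzero index?}

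\end{document}
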